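\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\Box$\par\medskip}
\begin{document}

\begin{center}
{\Large\bf The quantum superalgebra $U_q[osp(1/2n)]$: classification of the
unitary representations of deformed para-Bose operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}
\noindent{\bf Abstract}:
We classify the irreducible unitary representations of the deformed para-Bose
operators generating $U_q[osp(1/2n)]$, for every $n$ and every $q=e^{\ii\pi/k}$
with real $k>1$. All of them are finite-dimensional. There are $2^n$
one-dimensional ones and, for odd $k$, one exceptional Fock representation (a
one-parameter family if $n=1$). The others are labelled by an order $p$, with
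$k-p$ a positive odd integer, and by a partition subject to explicit
inequalities. The Fock representations of all admissible orders are constructed
in an orthonormal basis. Finally, we obtain the character of every
representation in the list and its decomposition with respect to $U_q[gl(n)]$.

\section{Introduction}

A system of $n$ para-Bose operators~\cite{Green} generates the Lie superalgebra
$osp(1/2n)$~\cite{GP}, so its state spaces are unitary representations of that
superalgebra. The Fock spaces of arbitrary order $p$ were constructed by
Lievens, Stoilova and Van der Jeugt~\cite{LSV}, and a list of the unitary lowest
weight representations was given by Dobrev, Zhang and Salom~\cite{DZ,DS}.

Much less is known for the deformed para-Bose operators generating
$U_q[osp(1/2n)]$~\cite{Palev93,PV}. Palev and Van der Jeugt~\cite{PV} found that
the Fock space of order $p=1$ is unitary only for $q=e^{\pm\ii\pi/k}$ with $k$ an
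integer. It then has dimension $k^n$, and they decomposed it with respect to
$U_q[gl(n)]$. This construction was extended to $U_q[osp(2n+1/2m)]$
in~\cite{DPS}. Other orders were treated by Palev and Stoilova~\cite{PS}, for a
single mode and at roots of unity. For quantized Lie algebras at roots of unity,
Steinacker~\cite{St} gave sufficient conditions for unitarity. For $n\ge2$ we
know of no earlier classification, even among the Fock representations.

Here the problem is solved for all $n$ and all $q\ne\pm1$ on the unit circle,
whether or not $q$ is a root of unity. No vacuum vector is assumed in advance.
The classification is Theorem~\ref{main}. Its conditions are shown to be
necessary by computing the norms of a sequence of explicit vectors. For the
converse we first construct the Fock spaces, and then find every other
representation inside a Fock space with more modes. The last step also gives all
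characters and all decompositions with respect to $U_q[gl(n)]$
(Theorem~\ref{char}).

Several ingredients come from earlier work. The operators of Section~3 are
$q$-analogues of the lowering operators of Nagel and Moshinsky~\cite{NM}.
Section~4 rests on Wenzl's unitary Hecke algebra modules~\cite{Wenzl}. Hecke
algebras were applied to deformed parastatistics, for generic $q$, by Loday and
Popov~\cite{LP}. Characters like those of Section~5 occur in modular
representation theory, in the work of Mathieu and Papadopoulo~\cite{MP} and of
Foulle~\cite{Foulle}. The identity that evaluates the character of our Fock
spaces is due to Huh, Kim, Krattenthaler and Okada~\cite{HKKO}. The existence of
finite-dimensional modules at generic $q$ reflects Zhang's correspondence with
$U_{-q}[so(2n+1)]$~\cite{Zhang}, which we shall not need.

\section{The quantum superalgebra $U_q[osp(1/2n)]$ and its unitary
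representations}

Throughout, $q=e^{\ii\phi}$ with $\phi=\pi/k$ and $k>1$ real. Complex conjugation
reduces the lower half circle to this case. Put $q^u=e^{\ii u\phi}$ and
$[u]=\sin(u\phi)/\sin\phi$. Then $[u]$ has the sign of $u$ for $|u|<k$, and
\begin{equation}\label{qid}
\begin{gathered}{}
[k-u]=[u],\qquad [u+1]+[u-1]=[2][u],\\
[u+1][v+1]-[u][v]=[u+v+1].
\end{gathered}
\end{equation}

Let $\ep_1,\dots,\ep_n$ be the standard basis of ${\mathbb R}^n$, and put
$\alpha_i=\ep_i-\ep_{i+1}$ for $i<n$ and $\alpha_n=\ep_n$. The algebra
$U_q[osp(1/2n)]$ is generated by $e_i,f_i$ and commuting invertible elements
$L_i=q^{-h_i}$ ($i=1,\dots,n$). The Cartan-Kac relations are
\begin{equation}\label{CK}
\begin{gathered}
L_je_i=q^{(\alpha_i)_j}e_iL_j,\qquad L_jf_i=q^{-(\alpha_i)_j}f_iL_j,\qquad
\{e_n,f_n\}=[h_n],\\
[e_i,f_j]=\delta_{ij}[h_{i+1}-h_i]\quad\text{unless } i=j=n .
\end{gathered}
\end{equation}
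The Serre relations are
\begin{equation}\label{Serre}
\begin{gathered}{}
[e_i,e_j]=0\quad(|i-j|>1),\\
e_i^2e_j-[2]e_ie_je_i+e_je_i^2=0\quad(|i-j|=1,\ i<n),\\
e_n^3e_{n-1}+(1-[2])(e_n^2e_{n-1}e_n+e_ne_{n-1}e_n^2)+e_{n-1}e_n^3=0,
\end{gathered}
\end{equation}
and the same relations for the $f_i$. This is the presentation of~\cite{PV} with
the sign of $e_n$ reversed, and our $h_i$ is $-H_i$ there. The subalgebra
$U_q[gl(n)]$ is generated by all $L_i^{\pm1}$ and the $e_i,f_i$ with $i<n$.

The deformed para-Bose operators are $A_n^-=\sqrt2e_n$, $A_n^+=\sqrt2f_n$ and
\[
A_i^-=e_iA_{i+1}^--q^{-1}A_{i+1}^-e_i,\qquad
A_i^+=A_{i+1}^+f_i-qf_iA_{i+1}^+\qquad(i<n).
\]
They satisfy~\cite[Section 3]{PV}
\begin{equation}\label{pB}
\begin{gathered}
L_iA_j^\pm=q^{\mp\delta_{ij}}A_j^\pm L_i,\qquad \{A_i^-,A_i^+\}=2[h_i],\\
e_i=-\frac q2\{A_i^-,A_{i+1}^+\}L_{i+1}^{-1},\qquad
f_i=-\frac1{2q}L_{i+1}\{A_i^+,A_{i+1}^-\}\qquad(i<n).
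\end{gathered}
\end{equation}
A representation by bounded operators on a Hilbert space is {\em unitary} if
$(A_i^+)^\dagger=A_i^-$ and $L_i^\dagger=L_i^{-1}$. Equivalently,
$f_i^\dagger=e_i$ and $L_i^\dagger=L_i^{-1}$ for all $i$. Boundedness is no
restriction, since (\ref{pB}) gives $\|A_i^\pm w\|^2\le2\|w\|^2/\sin\phi$.

\begin{prop}\label{fin}
In a unitary representation, $L_i=q^{-h_i}$ for unique Hermitian operators $h_i$
with $0\le h_i\le k$, and $f_i$ shifts $h=(h_1,\dots,h_n)$ by $\alpha_i$.
An irreducible unitary representation is finite-dimensional. It has a vector $v$,
unique up to a scalar, that is annihilated by all $e_i$ (the vacuum), and it is
determined by the weight $h$ of $v$. Either it is one of the $2^n$
one-dimensional representations $A_i^\pm=0$, $L_i=\pm1$, or all its weights
satisfy $0<h_i<k$ for all $i$.
\end{prop}

\begin{proof}
By (\ref{pB}) the operator $[h_i]=(L_i^{-1}-L_i)/(q-q^{-1})$ is positive. So the
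spectrum of $L_i^{-1}$ lies in the upper half circle, and this defines $h_i$.
Since $k+1<2k$, the map $u\mapsto q^u$ is injective on $0\le u\le k+1$. Hence
$q^{h_i}A_j^+=A_j^+q^{h_i+\delta_{ij}}$ implies
$h_iA_j^+=A_j^+(h_i+\delta_{ij})$, and the shifts follow from (\ref{pB}).

Every $f_j$ raises the bounded operator $\sum_i(n+1-i)h_i$ by $1$. Thus all
sufficiently long monomials in the $f_j$ vanish, and likewise for the $e_j$. In
particular the joint kernel of the $e_j$ is nonzero. By (\ref{CK}), orthogonal
subspaces of this kernel that are invariant under the $L_i$ generate orthogonal
submodules. In an irreducible representation the kernel is therefore spanned by
one vector $v$. Finitely many vectors $f_{j_1}\cdots f_{j_r}v$ span the space,
and their scalar products depend only on the weight of $v$.

Suppose that some weight has $h_i=0$ or $h_i=k$. Then $A_i^\pm$ annihilate all
weight vectors with this value of $h_i$. By (\ref{pB}), the $e$ and $f$ joining
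mode $i$ to a neighbour $j=i\pm1$ annihilate them too. So $[h_j-h_i]=0$, and
$h_j\in\{0,k\}$. Continuing, we find that all $A_j^\pm$ annihilate the given
weight space.
\end{proof}

For a partition $\nu$ we write $\nu'$ for its conjugate, $|\nu|$ for its size and
$\ell(\nu)$ for its length. For $p>0$ and $\ell(\nu)<n$, let $V(p,\nu)$ be the
irreducible module whose vacuum has weight
\begin{equation}\label{vac}
h_i=p/2+\nu_{n+1-i},\qquad i=1,\dots,n .
\end{equation}
The module $V(p,\emptyset)$ is the Fock space of order $p$.

\begin{theo}\label{main}
The irreducible unitary representations of $U_q[osp(1/2n)]$ are the $2^n$
one-dimensional ones and the following $V(p,\nu)$, where $\ell=\ell(\nu)<n$.
\begin{itemize}
\item[\rm(I)] $p=k-2g-1>0$ for an integer $g\ge0$, $\nu_1\le g$, and at least one
of the following holds:
\[
g=0;\qquad k\in{\mathbb Z}\ \text{ and }\ p\ge2\ell;\qquad p>n+\ell-1 .
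\]
\item[\rm(II)] $k$ is an odd integer and $\nu=\emptyset$, with $p=1$ if $n\ge2$
and $0<p<2$ if $n=1$.
\end{itemize}
\end{theo}

For $g\ge1$, the inequalities on $p$ in (I) are those of the undeformed
list~\cite{DS}. The proof occupies the next three sections.

\section{Necessary conditions for unitarity}

In this section $V$ is an irreducible unitary representation of dimension greater
than one, with vacuum $v$. We begin with the subalgebras of rank one.

\begin{prop}\label{rank1}
We have $V=V(p,\nu)$, where either {\rm(i)} $p=k-2g-1$ with an integer
$g\ge\nu_1$, or {\rm(ii)} $k$ is an odd integer, $\nu=\emptyset$ and $0<p<2$.
\end{prop}

\begin{proof}
Let $h$ be the weight of $v$, and put $u=h_n$. We have
$e_nf_n^jv=\beta_jf_n^{j-1}v$, where $\beta_0=0$ and
$\beta_j+\beta_{j+1}=[u+j]$. The solution is
\begin{equation}\label{beta}
\beta_j\cos\tfrac\phi2\,\sin\phi=
\begin{cases}
\cos\frac{j\phi}2\,\sin\bigl((u+\frac{j-1}2)\phi\bigr), & j\text{ odd},\\[2pt]
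\sin\frac{j\phi}2\,\cos\bigl((u+\frac{j-1}2)\phi\bigr), & j\text{ even}.
\end{cases}
\end{equation}
Let $N$ be minimal with $f_n^Nv=0$. Then $\beta_N=0$ and $0<u\le u+N-1<k$. So
either $N$ is even and $u=(k+1-N)/2$, or $N=k$ is odd and $u<1$. In both cases
$h_n\le(k-1)/2$.

If $i<n$, $e_iw=0$ and $h_{i+1}-h_i=d$ on $w$, then
\begin{equation}\label{sl2}
\|f_i^jw\|^2=\prod_{s=1}^j[s][d-s+1]\ \|w\|^2 .
\end{equation}
Take $w=v$. Since $|d|<k$, the case $j=1$ gives $d\ge0$, so $h_1\le\dots\le h_n$.
If $d>0$ then $f_iv\ne0$, and its weight shows that $h_{i+1}>1$. This excludes the
case $u<1$, and it forces $k>3$. Then $j=\lceil d\rceil+1<(k+3)/2<k$, and
(\ref{sl2}) is negative for this $j$ unless $d$ is an integer. Hence $h$ has the
form (\ref{vac}), with $g=\nu_1+N/2-1$ when $N$ is even.
\end{proof}

The remaining conditions involve all modes at once. Fix $i\le n$ and
$h\in{\mathbb R}^n$. Put $\lambda_i=0$ and $\lambda_t=h_t-h_i+t-i-1$ for $t>i$,
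and define
\[
Z_{i-1}=1,\qquad Z_t=[\lambda_t+1]f_tZ_{t-1}-[\lambda_t]Z_{t-1}f_t
\qquad(i\le t\le n).
\]
Call a weight vector $w\in V$ {\em $t$-adapted} if it is annihilated by
$e_i,\dots,e_{t-1}$ and its weight agrees with $h$ in the places $i,\dots,t$. If
$t<n$, let $\xi$ be entry $t+1$ of its weight and let $\eta=1$. If $t=n$, let
$\xi=k$ and $\eta=-1$.

\begin{prop}\label{Z}
Let $w$ be $t$-adapted.
\begin{itemize}
\item[\rm(a)] The vector $Z_tw$ is annihilated by $e_i,\dots,e_{t-1}$, and
\[
e_tZ_tw=[\xi-h_i+t-i]Z_{t-1}w+\eta Z_te_tw .
\]
\item[\rm(b)] If $t=n$ and $e_nZ_nw=\gamma Z_{n-1}w$ with $\gamma$ real, then
\[
\|Z_nw\|^2=\gamma\prod_{s=i+1}^n[\lambda_s][\lambda_s+1]\ \|w\|^2 .
\]
\item[\rm(c)] In {\rm(b)}, suppose also that $w$ has weight $h$, that
$h_{i-1}=h_i$ and that $e_{i-1}w=0$. Let $Z'_t$ be the operators attached to
$i-1$ and $h+\ep_i$. Then
\[
e_nZ'_nZ_nw=\bigl(\gamma+[h_i-n+i-1]\bigr)Z'_{n-1}Z_nw .
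\]
\end{itemize}
\end{prop}

\begin{proof}
(a) The case $t=i$ is (\ref{CK}). For $t>i$, the operator $Z_{t-1}$ commutes with
$e_t$ and lowers $h_t$ by $1$. So the coefficient of $Z_{t-1}w$ in $e_tZ_tw$ is
\[
[\lambda_t+1][\xi-h_t+1]-[\lambda_t][\xi-h_t]=[\xi-h_i+t-i],
\]
which proves the formula. Both $w$ and $f_tw$ are $(t-1)$-adapted and annihilated
by $e_{t-1}$. By induction $e_sZ_tw=0$ for $i\le s\le t-2$, and
\[
e_{t-1}Z_{t-1}w=[\lambda_t]Z_{t-2}w,\qquad
e_{t-1}Z_{t-1}f_tw=[\lambda_t+1]Z_{t-2}f_tw .
\]
Since $f_t$ commutes with $Z_{t-2}$, we get $e_{t-1}Z_tw=0$.

(b) For $i<s\le n$, the vector $Z_{s-1}f_sw$ lies in $f_iV+\dots+f_{s-1}V$, so it
is orthogonal to $Z_sw$ by (a). Hence
$\|Z_sw\|^2=[\lambda_s+1](Z_{s-1}w,e_sZ_sw)$ for $i\le s\le n$. Now use
$e_sZ_sw=[\lambda_{s+1}]Z_{s-1}w$ for $s<n$.

(c) The coefficients of $Z'$ are $\lambda'_t=\lambda_t+1$ for $t\ge i$. Let $w$ be
any $t$-adapted vector with $e_{i-1}w=0$ whose weight has entry $h_i$ in place
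$i-1$. We prove by induction on $t\ge i$ that
\begin{equation}\label{two}
Z'_tZ_{t-1}w=-Z'_{t-1}Z_tw,\qquad\text{and}\qquad
Z'_tZ_tw=0\ \text{ if } t<n,\ e_tw=0 .
\end{equation}
For $t=i$ the first equation holds because $f_{i-1}w=0$ by (\ref{sl2}). For $t>i$,
apply the second equation for $t-1$ to $w$ and to $f_tw$. It shows that both
sides of the first are equal to $-[\lambda_t+1]Z'_{t-1}f_tZ_{t-1}w$.

Now suppose that $e_tZ_tw=\gamma Z_{t-1}w$. The vector $Z_tw$ is $t$-adapted for
$Z'$. So (a) and the first equation give
\[
e_tZ'_tZ_tw=\bigl([\xi'-h_i+t-i+1]-\eta\gamma\bigr)Z'_{t-1}Z_tw,
\]
with $\xi'=\xi-1$ for $t<n$ and $\xi'=k$ for $t=n$. For $t=n$ this is the
assertion. If $t<n$ and $e_tw=0$, then $\gamma=[\xi-h_i+t-i]$ and the right side
vanishes. In that case $Z'_tZ_tw$ is annihilated by $e_{i-1},\dots,e_t$ and lies
in $f_{i-1}V+\dots+f_tV$, so it is zero.
\end{proof}

Let $V=V(p,\nu)$, $\ell=\ell(\nu)$ and $r=n-\ell$. Put $w_0=v$. For $j=1,\dots,r$
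put $w_j=Z_nw_{j-1}$, where $Z$ is attached to $i=r+1-j$ and the weight of
$w_{j-1}$. All $w_j$ are annihilated by $e_1,\dots,e_{n-1}$. By
Proposition~\ref{Z},
\begin{equation}\label{norm}
\|w_j\|^2=\gamma_j\prod_{s=i+1}^n[\lambda_s][\lambda_s+1]\ \|w_{j-1}\|^2,
\end{equation}
where
\[
\gamma_j=\sum_{s=0}^{j-1}\Bigl[\frac p2-\ell-s\Bigr]
=\frac{\sin(j\phi/2)}{\sin(\phi/2)}\Bigl[\frac{p-2\ell-j+1}2\Bigr].
\]

\begin{prop}\label{nec}
The pair $(p,\nu)$ satisfies {\rm(I)} or {\rm(II)} of Theorem~\ref{main}.
\end{prop}

\begin{proof}
Consider case (i) of Proposition~\ref{rank1}. We may assume $g\ge1$. Let $h$ be
the weight of $v$.

Suppose that $p<2\ell$, and put $\ell'=\lfloor p/2\rfloor+1\le\ell$. Apply to $v$
the operators $f_t^{\,h_{t+1}-p/2}$ for $t=r,\dots,n-\ell'-1$, in this order. The
exponents are at most $g<k$, so the result $w$ is nonzero by (\ref{sl2}). It is
annihilated by $e_{n-\ell'},\dots,e_n$, and its weight ends in
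$(p/2,h_{n-\ell'+1},\dots,h_n)$. Apply Proposition~\ref{Z}(a),(b) to $w$ with
$i=n-\ell'$. Here $\gamma=[p/2-\ell']<0$, while
$1\le\lambda_s<\lambda_s+1\le g+\ell'<k$. This gives a negative norm. Hence
$p\ge2\ell$.

Next suppose that $k$, and hence $p$, is not an integer, and that $p<n+\ell-1$.
Then $J=\lfloor p-2\ell\rfloor+2$ satisfies $2\le J\le r$. We have
$\gamma_1,\dots,\gamma_{J-1}>0$ and $\gamma_J<0$. For $j\le J$, the numbers in
(\ref{norm}) satisfy $1\le\lambda_s<\lambda_s+1\le g+\ell+J-1<k$. So
$\|w_J\|^2<0$, which is absurd. This proves (I).

Finally consider case (ii) with $n\ge2$. Here $k\ge3$ and
$\|w_2\|^2=[2]\gamma_1\gamma_2\|v\|^2$, so $p\ge1$. The substitution
$e_i\leftrightarrow f_i$, $h_i\to k-h_i$ preserves (\ref{CK}) and (\ref{Serre}).
It turns $V$ into an irreducible unitary representation with weights in
$-p/2+{\mathbb Z}$. For odd $k$ the weights in case (i) are integers. So the new
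representation again belongs to case (ii), and its order is $2-p$. Hence
$2-p\ge1$, and $p=1$.
\end{proof}

\section{Fock representations of order $p$ and their decomposition with respect
to $U_q[gl(n)]$}

We shall build the Fock spaces from a sequence of Hecke algebra modules. The
Hecke algebra ${\cal H}_N$ has generators $C_1,\dots,C_{N-1}$ and relations
\[
\begin{gathered}
C_s^2=[2]C_s,\qquad C_sC_t=C_tC_s\quad(|s-t|>1),\\
C_sC_{s+1}C_s-C_s=C_{s+1}C_sC_{s+1}-C_{s+1}.
\end{gathered}
\]
A module is unitary if the $C_s$ are Hermitian. We think of $C_s$ as acting on
the positions $s$ and $s+1$. For a block of $j$ consecutive positions, let $P_j$
be the orthogonal projection onto the subspace where all generators inside the
block are equal to $[2]$; thus $P_0=P_1=1$. If the block is enlarged by one
position at either end, and $C$ is the new generator, then
\begin{equation}\label{sym}
[j+1]P_{j+1}=P_j\bigl([j]C-[j-1]\bigr)P_j\qquad(0\le j<k).
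\end{equation}
This is the usual recursion for $q$-symmetrizers. It remains true when $[j+1]=0$:
the right side is Hermitian, maps into the range of $P_{j+1}$, and acts there as
$[j+1]$. For $b=(b_1,\dots,b_n)$ with sum $|b|$, let $P_b$ be the product of the
projections for consecutive blocks of lengths $b_1,\dots,b_n$.

\begin{prop}\label{tower}
Let $m<k$ be a positive integer and $p=k-m$. For $N\ge0$ let $D_N$ be a
finite-dimensional unitary ${\cal H}_N$-module on which $[m+1]P_{m+1}=0$. Let
$a:D_N\to D_{N+1}$ be ${\cal H}_N$-linear maps such that, on $D_N$,
\begin{equation}\label{R}
a^\dagger a=[p/2]\quad(N\ge0),\qquad
a^\dagger C_Na+aa^\dagger=[p/2+1]\quad(N\ge1).
\end{equation}
Let $F$ be the orthogonal direct sum of the spaces $F_b=P_bD_{|b|}$, for
$b\in\{0,\dots,m\}^n$. On $F_b$ put $h_i=p/2+b_i$, and define
$f_i:F_b\to F_{b+\alpha_i}$ by
\begin{equation}\label{act}
f_i=\sqrt{[b_i+1][b_{i+1}]}\;P_{b+\alpha_i}\quad(i<n),\qquad
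f_n=\sqrt{[b_n+1]}\;P_{b+\alpha_n}a,
\end{equation}
with $f_i=0$ if $b+\alpha_i\notin\{0,\dots,m\}^n$. Together with
$e_i=f_i^\dagger$, this is a unitary representation of $U_q[osp(1/2n)]$.
\end{prop}

\begin{proof}
Let $i<n$, and let $C$ be the generator between blocks $i$ and $i+1$. By
(\ref{sym}), on $F_b$ we have
\[
e_if_i=[b_{i+1}]P_b\bigl([b_i]C-[b_i-1]\bigr),\qquad
f_ie_i=[b_i]P_b\bigl([b_{i+1}]C-[b_{i+1}-1]\bigr).
\]
These formulas also hold when $b_i$ or $b_{i+1}$ equals $m$, because
$[m+1]P_{m+1}=0$. Their difference is $[b_{i+1}-b_i]$. In the same way, with
$j=b_n$ and $N=|b|$,
\begin{align*}
\{e_n,f_n\}&=P_b\bigl([j](a^\dagger C_Na+aa^\dagger)-[j-1]a^\dagger a\bigr)\\
&=[j][p/2+1]-[j-1][p/2]=[h_n].
\end{align*}
In each of the products $e_if_{i+1}$ and $f_{i+1}e_i$, the intermediate
projection is absorbed by the outer ones. Both are therefore multiples of
$P_{b'}P_b$, or of $P_{b'}aP_b$ if $i+1=n$, where $b'=b-\alpha_i+\alpha_{i+1}$.
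The factor is the same for both, namely $\sqrt{[b_i][b_{i+1}+1][b_{i+1}+2]}$,
times $\sqrt{[b_{i+2}]}$ if $i+1<n$. So $[e_i,f_{i+1}]=0$, and $[e_{i+1},f_i]=0$
by taking adjoints. For $|i-j|>1$ the operators $e_i$ and $f_j$ involve different
blocks and commute. This proves (\ref{CK}).

Let $S$ be the left side of one of the relations (\ref{Serre}). The relations
(\ref{CK}) alone imply $Sf_j=\pm f_jS$ for all $j$; this standard computation uses
only the second identity in (\ref{qid}). Since $e_j=f_j^\dagger$, the space $F$ is
spanned by monomials in the $f_j$ applied to the joint kernel of the $e_j$. As
$S$ annihilates this kernel, $S=0$. The Serre relations for the $f_j$ follow by
taking adjoints.
\end{proof}

For integer $k$, the choice $m=k-1$, $D_N={\mathbb C}$, $C_s=[2]$,
$a=\sqrt{[1/2]}$ gives the representation $V(1,\emptyset)$ of~\cite{PV}. For
$n=1$, $k$ odd and $0<u<1$, the numbers (\ref{beta}) satisfy
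$\beta_1,\dots,\beta_{k-1}>0$ and $\beta_k=0$. Thus all representations (II) are
unitary.

From now on $m=2g+1<k$ and $p=k-m$. For a partition $\sigma$ with at most $m$
columns, put
\[
y_j=j-1-\sigma'_j\qquad(j=1,\dots,m),
\]
so that $y_1<\dots<y_m$. Let $\Lambda$ be the set of these partitions with
$y_m-y_1<k$. For integer $k$ this condition reads $\sigma'_1-\sigma'_m\le p$.
Write $\sigma+j$ for the result of adding a box to column $j$. That box has
content $y_j$, and adding it lowers $y_j$ by $1$.

Assume for the moment that $k$ is an integer or that $m=1$. A {\em path} is a
sequence in $\Lambda$ in which each step adds one box. Let $D_N$ have as
orthonormal basis the paths $t$ of length $N$ starting at $\emptyset$. Let $c_s$
be the content added in step $s$, and put $d=c_{s+1}-c_s$; then $0<|d|<k$. By
Wenzl's theorem~\cite{Wenzl}, the formula
\begin{equation}\label{W}
C_st=\frac{[d+1]}{[d]}\,t+\frac{\sqrt{[d+1][d-1]}}{|[d]|}\,t^s
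\end{equation}
defines a unitary ${\cal H}_N$-module. Here $t^s$ is $t$ with steps $s$ and $s+1$
exchanged, or zero if that is not a path. (For $m=1$ the formula is just $C_s=0$.)
There are three cases.
\begin{itemize}
\item The two steps lie in the same column. Then $d=-1$ and $C_st=0$.
\item They lie in different columns and $d\equiv1\pmod k$. Then the second column
is the cyclic successor of the first, and $C_st=[2]t$.
\item Otherwise they can be exchanged, and both coefficients in (\ref{W}) are
positive.
\end{itemize}

The next statement is the Pieri rule for these modules (cf.~\cite{GW}).

\begin{prop}\label{strip}
Let $\tau\subset\sigma$ in $\Lambda$ differ by $j<k$ boxes. On the span of the
paths from $\tau$ to $\sigma$, we have $P_j=0$ unless $\sigma/\tau$ is a
horizontal strip. For a horizontal strip $P_j$ has rank one, and its range is
spanned by the vector with positive coefficients
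\begin{equation}\label{vec}
\sum_t\ \prod_{s<s'}\left(\frac{[c_{s'}-c_s+1]}{[c_{s'}-c_s]}\right)^{1/2}t .
\end{equation}
Moreover $[m+1]P_{m+1}=0$.
\end{prop}

\begin{proof}
The case $m=1$ is trivial, so let $k>m\ge3$. By (\ref{W}), a vector lies in the
range of $P_j$ exactly when two conditions hold. Paths with two consecutive steps
in one column have coefficient zero. The coefficient of $t^s$ is
$\sqrt{[d-1]/[d+1]}$ times that of $t$. In particular the support is closed under
exchanges.

Suppose that a path in the support has steps $s<s'$ in the same column, and
choose $s'-s$ minimal over the support. Then $s'>s+1$. Let $s,\dots,u$ be the
longest run of steps, with $u\le s'$, in which successive contents differ by $1$
modulo $k$. If $u<s'$, step $u+1$ could be exchanged with steps $u,u-1,\dots$ in
turn, and this would shorten the distance. Hence $u=s'$ and
$-1=c_{s'}-c_s\equiv s'-s\pmod k$. This is impossible for $j<k$.

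For a horizontal strip, the paths are the orderings of its columns in which a
column precedes its cyclic successor whenever their contents differ by $1$ modulo
$k$. Since $m<k$, these are the linear extensions of a disjoint union of chains.
So they exist and are connected by exchanges. The vector (\ref{vec}) has the
required ratios, and no factor in it vanishes. Finally, either $m+1=k$ and
$[m+1]=0$, or $m+1<k$ and $P_{m+1}=0$, since no horizontal strip has $m+1$ boxes.
\end{proof}

It remains to find the maps $a$. For $\sigma\in\Lambda$ put
\begin{equation}\label{G}
G_j(\sigma)=\frac1{2\sin(\phi/2)}\prod_{l\ne j}\psi_{j-l}(y_j-y_l),
\end{equation}
where
\[
\psi_r(d)=\left|\frac{\cos((d-1)\phi/2)}{\sin(d\phi/2)}\right|\ (r\text{ even}),
\qquad
\psi_r(d)=\left|\frac{\sin((d-1)\phi/2)}{\cos(d\phi/2)}\right|\ (r\text{ odd}).
\]
The number $G_j(\sigma)$ vanishes exactly when $y_j-y_{j-1}=1$, or when $j=1$ and
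$y_1-y_m=1-k$ (here we use that $m$ is odd). That is, it vanishes exactly when
$\sigma+j\notin\Lambda$. For a path $t$ ending at $\sigma$, define
\begin{equation}\label{a}
a\,t=\sum_{j=1}^m(-1)^{\sigma'_1+\dots+\sigma'_{j-1}}\sqrt{G_j(\sigma)}\;
(t,\sigma+j).
\end{equation}
This map is ${\cal H}_N$-linear, because $C_1,\dots,C_{N-1}$ do not change the end
of a path.

\begin{prop}\label{res}
The maps {\rm(\ref{a})} satisfy {\rm(\ref{R})}.
\end{prop}

\begin{proof}
We use the residue argument familiar from Macdonald's difference
operators~\cite[Ch.~VI]{Mac}. The numbers $X_l=(-1)^lq^{y_l}$ are distinct. Put
\[
R_\sigma(z)=\frac{q^{p/2}}{q-q^{-1}}\prod_{l=1}^m\frac{z+qX_l}{z-X_l}.
\]
Since $q^{p+m}=-1$ and $m$ is odd, the values of $R_\sigma$ at $\infty$ and at $0$
are $q^{p/2}/(q-q^{-1})$ and $q^{-p/2}/(q-q^{-1})$. For $l\ne j$,
\[
\frac{X_j+qX_l}{X_j-X_l}=-(-1)^{j-l}\,{\rm sgn}(j-l)\;\ii q^{1/2}\,
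\psi_{j-l}(y_j-y_l).
\]
The signs alternate as $l$ runs through $j+1,\dots,m,1,\dots,j-1$, so the $2g$
factors $\pm\ii$ have product $1$. With $q^{k/2}=\ii$, it follows that
$G_j(\sigma)$ is the residue of $R_\sigma(z)/z$ at $X_j$. Hence
$\sum_jG_j(\sigma)=R_\sigma(\infty)-R_\sigma(0)=[p/2]$, which is the first
relation.

The operators in the second relation change only the last step of a path. Let
that step be $\tau\to\sigma=\tau+i$. Put $Y=X_i(\sigma)$, so that $X_i(\tau)=qY$,
and put
\[
\theta(z)=q\,\frac{z^2-Y^2}{z^2-q^2Y^2}.
\]
Then $\theta(X_j)=[d+1]/[d]$ with $d=y_j(\sigma)-y_i(\tau)$. So the diagonal
matrix element of $a^\dagger C_Na+aa^\dagger$ is
$\sum_jG_j(\sigma)\theta(X_j)+G_i(\tau)$. Now
\[
R_\sigma(z)\theta(z)=R_\tau(z)\,q\,\frac{z+Y}{z+q^2Y}.
\]
The poles of this function are among the points $X_j$ ($j\ne i$) and $qY$. After
division by $z$, the residues there are $G_j(\sigma)\theta(X_j)$ and $G_i(\tau)$.
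Also $\theta(X_i)=0$. So the diagonal element is
$qR_\sigma(\infty)-q^{-1}R_\sigma(0)=[p/2+1]$.

Finally take two paths with last steps $\tau\to\tau+i$ and $\tau\to\tau+j$, where
$i\ne j$, and put $d=y_j(\tau)-y_i(\tau)$. Then $\tau+i+j\in\Lambda$. For either
parity of $r=j-i$,
\[
\frac{G_j(\tau+i)\,G_i(\tau+j)}{G_j(\tau)\,G_i(\tau)}
=\frac{\psi_r(d+1)\psi_r(1-d)}{\psi_r(d)\psi_r(-d)}=\frac{[d]^2}{[d+1][d-1]}.
\]
By (\ref{W}), the matrix elements of $a^\dagger C_Na$ and $aa^\dagger$ between the
two paths therefore have the same modulus. By (\ref{a}) they have opposite signs.
\end{proof}

Proposition~\ref{tower} now gives a unitary representation $F$. Call a chain
$T=(\emptyset=\sigma^0\subset\dots\subset\sigma^n)$ in $\Lambda$ a {\em tableau}
if every $\sigma^i/\sigma^{i-1}$ is a horizontal strip, and let $b_i(T)$ be the
size of that strip. The normalized concatenations $|T\rangle$ of the vectors
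(\ref{vec}) form an orthonormal basis of $F$. The matrix elements in this basis
are given by (\ref{act}), (\ref{vec}) and (\ref{a}). By positivity of (\ref{vec}),
\begin{equation}\label{link}
\langle T'|f_i|T\rangle\ne0\iff
T'\text{ arises from $T$ by adding one box to }\sigma^i .
\end{equation}
Let $F^\sigma$ be the span of the $|T\rangle$ with $\sigma^n=\sigma$. It is a
$U_q[gl(n)]$-module with character $S_\sigma(x)=\sum_Tx^{b(T)}$, a cylindric Schur
polynomial (cf.~\cite{HKKO}). If all partitions inside $\sigma$ lie in $\Lambda$,
then $S_\sigma$ is the Schur polynomial $s_\sigma$.

\begin{prop}\label{Fock}
Suppose that $k$ is an integer, or $g=0$, or $p>n-1$. Then $V(p,\emptyset)$ is
unitary, and it is realized on the vectors $|T\rangle$ by the formulas above. With
respect to $U_q[gl(n)]$,
\[
V(p,\emptyset)=\bigoplus_{\sigma\in\Lambda,\ \ell(\sigma)\le n}F^\sigma ,
\]
and the $F^\sigma$ are irreducible and pairwise inequivalent.
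\end{prop}

\begin{proof}
We first extend the construction to non-integer $k$. Fix $m$ and $n$. For
$k>m+n-1$, that is for $p>n-1$, every partition in the $n\times m$ rectangle lies
in $\Lambda$, so the set of tableaux does not depend on $k$. The matrix elements
involve only paths inside this rectangle. Their ingredients are $[d]$,
$\sin(d\phi/2)$ and $\cos(d\phi/2)$ with integers $0<|d|\le m+n-1$, and none of
these vanishes. So the matrix elements are real analytic in $k>m+n-1$, they are
algebraic functions of $q^{1/2}$, and they satisfy (\ref{link}). Also
$q^{p/2}=\ii q^{-m/2}$. The relations (\ref{CK}) and (\ref{Serre}) hold for all
integers $k\ge m+n$, and a nonzero algebraic function has only finitely many
zeros. Hence they hold for all real $k>m+n-1$.

The truncations of $\sigma\in\Lambda$ to its first $i$ rows lie in $\Lambda$ and
form a tableau $T_\sigma$. Its weight $b=\sigma$ is the lexicographically largest
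one in $F^\sigma$. So the $F^\sigma$ are nonzero and pairwise inequivalent.

Irreducibility of $F^\sigma$ follows by induction on $n$, the case $n=1$ being
clear. Under $U_q[gl(n-1)]$ it is a sum of inequivalent irreducible modules,
labelled by $\tau=\sigma^{n-1}$. If $\tau$ and $\tau+j$ both occur, then
(\ref{link}), applied to the tableau $(T_\tau,\sigma)$, shows that $f_{n-1}$
connects the two summands. By Proposition~\ref{strip}, every $\tau$ is joined by
such steps to the truncation of $\sigma$ to $n-1$ rows. An invariant subspace has
an invariant complement, so $F^\sigma$ is irreducible.

In the same way $f_n$ connects $F^\sigma$ with $F^{\sigma+j}$, and every $\sigma$
is joined to $\emptyset$ by such steps. So $F$ is irreducible, and its vacuum has
$b=0$.
\end{proof}

\section{The remaining representations and their characters}

We keep $m=2g+1$ and $p=k-m$. The character of a module with weights
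$h_i=p/2+b_i$ is the sum of the monomials $x^b$, counted with multiplicity.

Consider Laurent polynomials in $z_1,\dots,z_g$, {\em reduced modulo the relations
$z_i^k=1$ if $k$ is an integer}. Put $\rho=(g,g-1,\dots,1)$ and
\[
\Delta_\nu=\det_{1\le i,j\le g}
\bigl(z_i^{\nu'_j+\rho_j}-z_i^{-\nu'_j-\rho_j}\bigr).
\]
Here $\nu$ runs over the partitions with $\nu_1\le g$. If $k$ is an integer we
also require $2\ell(\nu)\le p$, that is $\nu'_1+g<k/2$. The $\Delta_\nu$ form a
basis of the elements that are antisymmetric under permutations and inversions of
the $z_i$. Let $\zeta=(z_1,z_1^{-1},\dots,z_g,z_g^{-1},1)$, and define $\chi_\nu$
and $\mu_{\sigma\nu}$ by
\begin{equation}\label{chi}
\Delta_\emptyset\prod_{l=1}^n\prod_{j=1}^m(1+x_l\zeta_j)
=\sum_\nu\chi_\nu(x)\Delta_\nu,\qquad
\Delta_\emptyset\,s_{\sigma'}(\zeta)=\sum_\nu\mu_{\sigma\nu}\Delta_\nu .
\end{equation}
Explicitly, if $\Phi_r$ is the coefficient of $z^r$ in
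$\prod_l(1+x_lz)(1+x_lz^{-1})$, reduced in the same way, then
\begin{equation}\label{det}
\chi_\nu(x)=\prod_{l=1}^n(1+x_l)\ \det_{1\le i,j\le g}
\bigl(\Phi_{\nu'_i+\rho_i-\rho_j}-\Phi_{\nu'_i+\rho_i+\rho_j}\bigr).
\end{equation}
For non-integer $k$, Weyl's formula shows that $\mu_{\sigma\nu}$ is the
multiplicity of the $Sp(2g)$-module $\nu'$ in the $GL(2g+1)$-module $\sigma'$.

\begin{prop}\label{comb}
Under the hypothesis of Proposition~\ref{Fock}, the following hold.
\begin{itemize}
\item[\rm(a)] $\chi_\nu=\sum_{\sigma\in\Lambda}\mu_{\sigma\nu}S_\sigma$, and
$\mu_{\sigma\emptyset}=1$ for $\sigma\in\Lambda$. Thus $V(p,\emptyset)$ has
character $\chi_\emptyset$.
\item[\rm(b)] $\chi_\nu=s_\nu+{}$terms of higher degree, and $\chi_\nu=0$ if
$\ell(\nu)>n$.
\item[\rm(c)] For two sets of variables,
$\chi_\emptyset(x,x')=\sum_\nu\chi_\nu(x)\chi_\nu(x')$.
\end{itemize}
\end{prop}

The identity $\chi_\emptyset=\sum_\sigma S_\sigma$ is the bounded Littlewood
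identity, in its affine form if $k$ is an integer~\cite[Theorems 1.1 and
1.2]{HKKO}. We include a short proof.

\medskip
\begin{proof}
(a) For non-integer $k$ the first formula is the dual Cauchy identity. For
integer $k$, evaluate at $k$-th roots of unity $z_i$ with $\Delta_\emptyset\ne0$.
Then the $\zeta_j$ are distinct. In Pieri's rule for multiplying
$s_{\tau'}(\zeta)$, $\tau\in\Lambda$, by $\prod_j(1+x_l\zeta_j)$, a term
$\sigma\notin\Lambda$ has $\sigma'_1-\sigma'_m=p+1$. Two exponents in the
alternant of $s_{\sigma'}$ then differ by $k$, so this term vanishes. Iterating
gives
$\prod_{l,j}(1+x_l\zeta_j)=\sum_{\sigma\in\Lambda}S_\sigma(x)s_{\sigma'}(\zeta)$,
and the first formula follows.

By Littlewood's rule, an irreducible $GL(2g)$-module contains an
$Sp(2g)$-invariant exactly when its highest weight has the form
$(\kappa_1,\kappa_1,\dots,\kappa_g,\kappa_g)$, and the invariant is then
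unique~\cite[Ch.~VII]{Mac}. Exactly one such weight interlaces $\sigma'$. So,
before reduction, $z^\rho$ has coefficient $1$ in
$\Delta_\emptyset s_{\sigma'}(\zeta)$. For integer $k$, all exponents in this
product have modulus at most $g+\sigma'_1-\sigma'_m<k-g$. Hence the reduction does
not change that coefficient.

(b) The number $\mu_{\sigma\nu}$ is the coefficient of $z^{\nu'+\rho}$. For
integer $k$, any other exponent congruent to $\nu'_i+\rho_i$ has larger modulus.
In each monomial of $\Delta_\emptyset s_{\sigma'}(\zeta)$, the moduli of the
exponents add up to at most $|\sigma|+|\rho|$, and the part of top degree is
$\det(z_i^{\rho_j})s_{\sigma'}(z)$. Hence $\mu_{\sigma\nu}=\delta_{\sigma\nu}$ for
$|\sigma|\le|\nu|$. Also $S_\nu=s_\nu$; for integer $k$ this is because
$\ell(\nu)\le p$. The last claim holds because the exponents in the first product
of (\ref{chi}) have modulus at most $g+n$.

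(c) Declare the monomials in $z$ orthonormal. The $\Delta_\nu$ are then
orthogonal and have equal norms, and multiplication by $\prod(1+x'_l\zeta_j)$ is a
symmetric operator.
\end{proof}

Now consider a Fock space $F$ with $\ell+n$ modes. The last $n$ modes generate an
action of $U_q[osp(1/2n)]$ that commutes with $h_1,\dots,h_\ell$. For a weight
vector, let $B'$ be the sum of the first $\ell$ entries of $b$, and let $B$ be the
sum of the last $n$.

\begin{prop}\label{deg}
Let $g\ge1$. If a nonzero weight vector $w\in F$ is annihilated by all $e_j$ with
$j>\ell$, then $B\le B'$.
\end{prop}

\begin{proof}
We use induction on $B'$. The $e_i$ with $i<\ell$ preserve $B$, $B'$ and the
hypothesis, so we may assume that they annihilate $w$. If $\ell=0$ or
$e_\ell w=0$, then $w$ is the vacuum and $B=0$. This includes the case $B'=0$.

Otherwise put $M=\ell+n$ and consider the word
\[
\ell,\ \ell+1,\ \dots,\ M-1,\ M,\ M,\ M-1,\ \dots,\ \ell+1 .
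\]
Let $w_0=w$, and let $w_t=e_iw_{t-1}$, where $i$ is letter $t$ of the word. We
claim that for $j>\ell$ we have $e_jw_t=0$ unless $j$ is letter $t+1$. This is true
for $t=0$. Let $t\ge1$, let $i$ be letter $t$, and let $j>\ell$ be different from
letter $t+1$. Note that $[2]\ne0,1$, because $k>3$.
\begin{itemize}
\item If $|i-j|>1$, then $e_jw_t=e_ie_jw_{t-1}=0$.
\item If $j=i<M$, apply the cubic Serre relation to $w_{t-2}$, which is
annihilated by $e_i$. If $j=i=M$, apply the quartic relation to $w_{t-3}$, which
is annihilated by $e_M$.
\item If $|i-j|=1$, then $j$ is letter $t-1$. For $j<M$,
\[
[2]e_jw_t=(e_j^2e_i+e_ie_j^2)w_{t-2}=0 .
\]
For $j=M$, apply the quartic relation to $w_{t-3}$. Every term other than
$(1-[2])e_Me_{M-1}e_M^2w_{t-3}=(1-[2])e_Mw_t$ vanishes by induction.
\end{itemize}
This proves the claim. The last nonzero $w_t$ is therefore annihilated by all
$e_j$ with $j>\ell$. It contains one factor $e_\ell$ and at most two factors
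$e_M$. So it has first degree $B'-1$ and second degree at least $B-1$. By
induction $B-1\le B'-1$.
\end{proof}

\begin{theo}\label{char}
Let $(p,\nu)$ satisfy {\rm(I)}. Then $V(p,\nu)$ is unitary and occurs in the Fock
space of order $p$ with $n+\ell(\nu)$ modes. Its character is $\chi_\nu$, given by
{\rm(\ref{det})}. With respect to $U_q[gl(n)]$,
\[
V(p,\nu)\cong\bigoplus_{\sigma\in\Lambda,\ \ell(\sigma)\le n}
\mu_{\sigma\nu}\,F^\sigma .
\]
\end{theo}

\begin{proof}
For $\nu=\emptyset$ this is contained in Propositions~\ref{Fock} and~\ref{comb}.
So let $\ell=\ell(\nu)\ge1$; then $g\ge1$. Condition (I) implies $p\ge2\ell$, and
Proposition~\ref{Fock} provides the Fock space $F$ with $\ell+n$ modes. Attach
variables $x'$ to the first $\ell$ modes and $x$ to the last $n$. Let $\cal P$ be
the set of partitions with at most $\ell$ rows and at most $g$ columns.

Under the last $n$ modes, $F$ is a direct sum of irreducible unitary
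representations. By Proposition~\ref{rank1} their vacua have weights
$(p/2+\kappa_n,\dots,p/2+\kappa_1)$ for partitions $\kappa$. Let $W_\kappa(x)$ be
the character of the irreducible module with this vacuum. Let $M_\kappa(x')$ be
the character of the space of such vacua in $F$. Proposition~\ref{comb} gives
\begin{equation}\label{LU}
\sum_{\kappa\in\cal P}\chi_\kappa(x)\chi_\kappa(x')
=\sum_\kappa W_\kappa(x)M_\kappa(x').
\end{equation}
None of $\chi_\kappa$, $W_\kappa$, $M_\kappa$ has terms of degree less than
$|\kappa|$. For $M_\kappa$ this is Proposition~\ref{deg}. The part $W^0_\kappa$ of
$W_\kappa$ of degree $|\kappa|$ is the character of the irreducible
$U_q[gl(n)]$-module with that highest weight. So the $W^0_\kappa$ are linearly
independent. For $\kappa\in\cal P$ this module is $F^\kappa$, and
$W^0_\kappa=s_\kappa$.

We prove by induction on $d=|\kappa|$ that $M_\kappa=\chi_\kappa(x')$ and
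$W_\kappa=\chi_\kappa(x)$ for $\kappa\in\cal P$, and that $M_\kappa=0$ otherwise.
Cancel the terms with $|\kappa|<d$ in (\ref{LU}). The part of degree $d$ in $x$
is then
\[
\sum_{\kappa\in{\cal P},\,|\kappa|=d}s_\kappa(x)\chi_\kappa(x')
=\sum_{|\kappa|=d}W^0_\kappa(x)M_\kappa(x'),
\]
which gives the assertion about $M_\kappa$. The part of degree $d$ in $x'$ now
reads
\[
\sum_{\kappa\in{\cal P},\,|\kappa|=d}
\bigl(\chi_\kappa(x)-W_\kappa(x)\bigr)s_\kappa(x')=0 .
\]
These $s_\kappa(x')$ are linearly independent, because $\ell(\kappa)\le\ell$. So
$W_\kappa=\chi_\kappa$.

In particular $M_\nu\ne0$. Hence $V(p,\nu)$ occurs in $F$, is unitary, and has
character $\chi_\nu$. Being unitary, it is completely reducible under
$U_q[gl(n)]$, so its character determines its decomposition.
Proposition~\ref{comb}(a) finishes the proof.
\end{proof}

Together with Propositions~\ref{fin} and~\ref{nec}, and the representations (II)
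constructed in Section~4, this completes the proof of Theorem~\ref{main}. The
representations (II) have character $\prod_l(1+x_l+\dots+x_l^{k-1})$, and their
$U_q[gl(n)]$ components are the subspaces of fixed degree, as in~\cite{PV}.

We end with three consequences. First, the Fock space of order $k-1$, of
dimension $2^n$, is unitary for all $k$ and $n$. If $k$ is not an integer and
$n>k-2$, it is the only irreducible unitary representation of dimension greater
than one.

Second, let $k$ be an integer, put $K=\lfloor(k-1)/2\rfloor$, and let
$n>\max(K,1)$. Then (I) gives $\binom Kg$ representations for each $g$ with
$2g+1<k$. For odd $k$ the value $g=K$ is missing, and (II) supplies one more
representation. So there are exactly $2^K$ irreducible unitary representations of
dimension greater than one.

Third, for integer $k$ and $n\ge2$, the unitary Fock spaces have orders
$p=k-1,k-3,\dots$, together with $p=1$. For instance, when $k=5$ the orders are
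$4$, $2$ and $1$, and for $n=3$ the dimensions are $8$, $104$ and $125$. The last
of these is the representation of~\cite{PV}.

\end{document}
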